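\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\bL}{\mathbb{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\rest}{\upharpoonright}
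\newcommand{\seq}[1]{\langle #1\rangle}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\otp}{otp}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\eop}{\hfill\dag\medskip}

\title{Compactness for omitting types, from strong cardinals to $I0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boney showed that compactness for omitting types in $\bL_{\kappa,\kappa}$ characterizes the large cardinals given by a single normal ultrafilter. We extend his theorem to arbitrary extenders and lower the logic to first-order. The new ingredient is a symmetry condition on the theories. We obtain exact, level-by-level characterizations of strong, superstrong and almost huge cardinals and of the axioms $I3$, $I2$, $I1$ and $I0$. The case of $\lambda$-strong cardinals answers a question of Boney.
\end{abstract}

\maketitle

\section{Introduction}

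A compactness theorem is often a large cardinal axiom in disguise. Benda \cite{Ben} found that supercompactness appears when compactness is combined with the omission of a type, and Boney \cite{Bon} turned this into a general scheme.

Call $I\subset\cP(\lambda)$ \emph{$\kappa$-robust} if $\bigcup I=\lambda$ and $|s\cap\kappa|<\kappa$ for all $s\in I$. A logic is \emph{$I$-$\kappa$-compact for type omission} if the following holds for every theory $T=\bigcup_{\alpha<\lambda}T^\alpha$, every collection of types $p^i=\{\phi^i_\alpha(x)\mid\alpha<\lambda\}$ and every $F:[\lambda]^2\to\cP_\kappa\lambda$. If, for each infinite $s\in I$ closed under $F$, the theory $\bigcup_{\alpha\in s}T^\alpha$ has a model omitting each $\{\phi^i_\alpha\mid\alpha\in s\}$, then $T$ has a model omitting each $p^i$.

\begin{fact}[{\cite[Theorem 3.5]{Bon}}]\label{boney-fact}
For $\kappa\leq\lambda$ and $\kappa$-robust $I\subset\cP(\lambda)$, the following are equivalent.
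\begin{enumerate}
\item $\bL_{\kappa,\omega}$ (equivalently, $\bL_{\kappa,\kappa}$) is $I$-$\kappa$-compact for type omission.
\item $I$ carries a fine, normal ultrafilter whose completeness is exactly $\kappa$.
\item Some elementary $j:V\to\cM$ with $\cM$ transitive has $\crit j=\kappa$ and $j''\lambda\in j(I)$.
\end{enumerate}
\end{fact}

This covers measurable, supercompact and $n$-huge cardinals, but it stops at the notions that need a system of ultrafilters. Boney asked whether some syntactic property of $\bL_{\kappa,\omega}(Q^{WF})$, or of another sublogic of $\bL_{\kappa,\kappa}$, is equivalent to $\kappa$ being $\lambda$-strong \cite[Question 5.5]{Bon}. For rank-into-rank embeddings he gave a necessary compactness condition and a sufficient one, with a gap between them \cite[Theorems 4.15 and 4.16]{Bon}.

Later work has weakened the logic in special cases of Fact \ref{boney-fact}. Hayut and Magidor \cite{HM} showed that first-order logic suffices for supercompactness, and Boney and Osinski \cite{BO} showed that $\bL_{\omega,\omega}(Q^{WF})$ suffices for hugeness. The known compactness characterizations of strong cardinals and their relatives use second-order or stronger logics, together with Henkin models (\cite[Theorem 4.7]{Bon}, \cite{BDGM,BO}) or the outward compactness of \cite{HLM}. At the top of the hierarchy, Osinski \cite{Osi} characterized exacting and Berkeley cardinals by chain compactness for models of a prescribed shape. He records $n$-hugeness as the strongest equivalence known before his, and we know of no earlier compactness characterization of $I3$, $I2$, $I1$ or $I0$.

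We keep the form of Boney's principle: if the fragments of a theory have models omitting the corresponding fragments of some types, then the theory has a model omitting the types. We ask for it only when the theory and the types are symmetric in a list of constants. The symmetry and the fragments are specified by an object that we call a \emph{template}. Fact \ref{boney-fact} concerns the case of no symmetry. Our main result, Theorem \ref{main-thm}, shows for every template that compactness of first-order logic is equivalent to the existence of an extender and to the existence of an elementary embedding. It has the following consequences.

\begin{theorem}\label{intro-thm}
For each statement below there is an explicit template $\ft$ such that the statement holds iff $\bL_{\omega,\omega}$ is $\ft$-compact for type omission.
\begin{enumerate}
\item The conditions of Fact \ref{boney-fact} hold for $I$.
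\item $\kappa$ is $\lambda$-strong; or $\kappa$ is $\lambda$-strong for a given set $B$.
\item $\kappa$ is superstrong with target $\lambda$; or $\kappa$ is almost huge with (regular) target $\lambda$.
\item Any one of $I3(\kappa,\lambda)$, $I2(\kappa,\lambda)$, $I1(\kappa,\lambda)$ and $I0(\kappa,\lambda)$.
\end{enumerate}
\end{theorem}

The models in these principles are ordinary models, and they are chosen independently for different fragments. Corollary \ref{question-cor} states the answer to Boney's question without the language of templates. Theorem \ref{all-thm} shows that the scheme has the widest possible range: any set of possible restrictions $j\rest V_{\delta+1}$ of embeddings with a given critical point is picked out by a template.

Several ideas come from earlier work. Using a second list of constants to copy $V_\lambda$ into a model of an elementary diagram is taken from \cite[Theorem 4.16 and Section 5]{Bon}. Our template for $I3$ is related to Osinski's compactness for relation types \cite{Osi}, which also holds one structure fixed along a chain. The ultrapowers below are limit ultrapowers in the sense of Keisler \cite{Kei}.

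Section \ref{prelim-sec} fixes conventions. Section \ref{main-sec} defines templates and proves the main theorem. Section \ref{app-sec} gives the applications, and Section \ref{all-sec} treats arbitrary embeddings.

\section{Preliminaries}\label{prelim-sec}

We work in ZFC and follow Kanamori \cite{Kan} for large cardinals. Throughout, $\kappa$ is a regular uncountable cardinal and languages are finitary. The formula $Q^{WF}xy\,\phi(x,y)$ says that $\phi$ defines a well-founded relation.

An \emph{embedding} is an elementary $j:V\to\cM$ into a class model in which each element has only a set of members. We allow $\cM$ to be ill-founded, and we call $j$ \emph{well-founded} if $\cM$ is. The well-founded part of $\cM$ is identified with its transitive collapse, and an element of $\cM$ is identified with the set of its $\cM$-members when convenient. We write $\crit j=\kappa$ if $j$ is the identity on $\kappa$, the ordinal $\kappa$ lies in the well-founded part, and $\kappa\in j(\kappa)$.

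The next fact is the usual extender construction \cite[Section 26]{Kan}, with no claim of well-foundedness. The model is the direct limit of the ultrapowers of $V$ by the ultrafilters $\{X\subset V_\xi\mid a\in k(X)\}$.

\begin{fact}\label{lift-fact}
Let $\delta>\omega$ be a limit ordinal and let $k:V_\delta\to V_\gamma$ be elementary. There is an embedding $j:V\to\cM$ extending $k$ such that each element of $\cM$ has the form $j(f)(a)$, where $\xi<\delta$, $f$ is a function on $V_\xi$, and $a\in k(V_\xi)$.
\end{fact}

Each of the following notions asserts that there is a well-founded embedding $j:V\to\cM$ with critical point $\kappa$ and the stated properties.
\begin{itemize}
\item $\kappa$ is \emph{$\lambda$-strong}: $\lambda<j(\kappa)$ and $V_\lambda\subset\cM$. For \emph{$\lambda$-strong for $B$}, add $j(B)\cap V_\lambda=B\cap V_\lambda$.
\item $\kappa$ is \emph{superstrong with target $\lambda$}: $j(\kappa)=\lambda$ and $V_\lambda\subset\cM$.
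\item $\kappa$ is \emph{almost huge with target $\lambda$}: $j(\kappa)=\lambda$ and ${}^{<\lambda}\cM\subset\cM$. This implies that $\lambda$ is regular.
\item $I2(\kappa,\lambda)$: $\kappa<\lambda=j(\lambda)$ and $V_\lambda\subset\cM$.
\end{itemize}
For a limit ordinal $\lambda>\kappa$, the axioms $I3(\kappa,\lambda)$, $I1(\kappa,\lambda)$ and $I0(\kappa,\lambda)$ assert that $V_\lambda$, $V_{\lambda+1}$ and $L(V_{\lambda+1})$, respectively, have an elementary self-embedding with critical point $\kappa$ (fixing $\lambda$ in the last two cases). By Kunen's theorem, $\lambda$ is then the supremum of the critical sequence, so it has cofinality $\omega$ \cite[Sections 23 and 24]{Kan}.

\section{Type-omitting compactness for uniform theories}\label{main-sec}

We begin with the data that index a compactness principle.

\begin{defin}
A \emph{template} is a tuple $\ft=(A,\sR,\sS,I)$, where
\begin{enumerate}
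\item $A$ is a nonempty set;
\item $\sR$ is a set of finitary relations on $A$ that includes the unary relation $A$;
\item $\sS$ is a set of families $S\subset\cP(A)$; and
\item $I\subset\cP(A)$.
\end{enumerate}
\end{defin}

\begin{defin}\label{compact-def}
Let $\ft$ be a template, $\cL$ a logic and $\tau$ a language. Take new constants $d_a$ for $a\in A$.
\begin{enumerate}
\item A \emph{$\ft$-uniform theory} is given by an $\cL(\tau)$-theory $T_\emptyset$ and a set of pairs $(R,\phi)$, where $R\in\sR$ is $n$-ary and $\phi(y_1,\dots,y_n)\in\cL(\tau)$. For $s\subset A$, the fragment $T_s$ consists of $T_\emptyset$ and, for each pair, the sentences
$$\phi(d_{\bar a})\qquad(\bar a\in R\cap s^n).$$
We write $T$ for $T_A$.
\item A \emph{$\ft$-uniform set of types} is given by a set of triples $(S,\psi,\phi)$, where $S\in\sS$ and $\psi(x),\phi(x,y)\in\cL(\tau)$. For $s\subset A$, the set $\Gamma_s$ consists, for each triple, of the types
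$$\{\psi(x)\}\cup\{\phi(x,d_a)\mid a\in Z\cap s\}\qquad(Z\in S).$$
We write $\Gamma$ for $\Gamma_A$.
\item $\cL$ is \emph{$\ft$-compact for type omission}, or just \emph{$\ft$-compact}, iff the following holds for all $\tau$ and all $\ft$-uniform $T$ and $\Gamma$: if $T_s$ has a model omitting $\Gamma_s$ for every $s\in I$, then $T$ has a model omitting $\Gamma$.
\end{enumerate}
\end{defin}

The set $\sR$ measures how finely a theory may distinguish between the constants. If $\sR$ contains all singletons, the theory can say something different about each $d_a$. If $\sR$ consists of the quantifier-free definable relations of a structure on $A$, the theory must treat tuples of the same quantifier-free type alike. Outside Sections \ref{rir-sec} and \ref{all-sec}, $\sS$ will consist of finitely many one-element families.

Next come the two set-theoretic counterparts of compactness.

\begin{defin}\label{realize-def}
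An embedding $j:V\to\cM$ \emph{realizes} $\ft$ iff there are $s\in j(I)$ and a function $h:A\to s$, not necessarily in $\cM$, such that
\begin{enumerate}
\item[(a)] $h(\bar a)\in j(R)$ whenever $\bar a\in R\in\sR$; and
\item[(b)] for $S\in\sS$ and $Y\in\cM$, if $Y$ meets $Z\cap s$ for every $Z\in j(S)$, then $Y$ meets $h''Z$ for every $Z\in S$.
\end{enumerate}
\end{defin}

When $S=\{Z\}$, clause (b) says exactly that $j(Z)\cap s\subset h''Z$, as one sees by taking $Y$ to be a singleton.

\begin{defin}
Let $\Omega=\{(s,f)\mid s\in I,\ f:A\to s\}$. A function $F$ on $\Omega$ has \emph{support} $\bar a\in A^{<\omega}$ iff $F(s,f)$ depends only on $s$ and $f(\bar a)$. A subset of $\Omega$ has support $\bar a$ iff its characteristic function does. A \emph{$\ft$-extender} is an ultrafilter $U$ on the algebra of finitely supported subsets of $\Omega$ with the following properties.
\begin{enumerate}
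\item \emph{Fineness:} If $\bar a\in R\in\sR$, then $f(\bar a)\in R$ for $U$-almost all $(s,f)$.
\item \emph{Normality:} Let $S\in\sS$ and let $F:\Omega\to\cP(A)$ be finitely supported. Suppose that, for almost all $(s,f)$, the set $F(s,f)$ meets $Z\cap s$ for every $Z\in S$. Then each $Z\in S$ has an element $a$ such that $f(a)\in F(s,f)$ for almost all $(s,f)$.
\end{enumerate}
$U$ is \emph{well-founded} iff any countably many members of $U$ have a common point.
\end{defin}

We will use three constructions of templates.
\begin{itemize}
\item The \emph{sum} $\ft\oplus\ft'$ has underlying set $A\sqcup A'$, relations $\sR\cup\sR'\cup\{A\sqcup A'\}$, families $\sS\cup\sS'$ and index set $\{s\sqcup s'\mid s\in I,\ s'\in I'\}$.
\item For $I\subset\cP(\lambda)$, the template $\fb(\lambda,I)$ has underlying set $\lambda$, relations $\lambda$ and $\{\alpha\}$ for $\alpha<\lambda$, the single family $\{\lambda\}$, and index set $I$.
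\item Let $X\neq\emptyset$ be transitive, let $B\subset X$, and let $J$ be a set of transitive subsets of $X$. The template $[X,B;J]$ has underlying set $X$, the single family $\{X\}$, and index set $J$. Its relations are those defined in $(X,\in,B)$ by quantifier-free formulas without parameters. We omit $B$ when it is empty.
\end{itemize}
Put $\ft_\kappa=\fb(\kappa,\kappa)\oplus\ft$. Its indices are the sets $\alpha\sqcup s$ with $\alpha<\kappa$ and $s\in I$.

\begin{lemma}\label{basic-lem}
Let $j:V\to\cM$ be an embedding.
\begin{enumerate}
\item $j$ realizes $\ft\oplus\ft'$ iff it realizes both $\ft$ and $\ft'$.
\item $j$ realizes $\fb(\lambda,I)$ iff $j''\lambda\in j(I)$. Hence $j$ realizes $\ft_\kappa$ iff $\crit j=\kappa$ and $j$ realizes $\ft$.
\item $j$ realizes $[X,B;J]$ iff $X$ lies in the well-founded part of $\cM$, $X\in j(J)$ and $j(B)\cap X=B$. The only possible witnesses are $s=X$ and the identity map.
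\end{enumerate}
\end{lemma}

\pf For (1), clause (a) for the relations $A$ and $A'$ makes $h$ respect the two summands. For (2), clause (a) says that $h=j\rest\lambda$, and clause (b) says that $h$ is onto $s$. Also, $j''\kappa$ is an $\cM$-ordinal below $j(\kappa)$ iff $\crit j=\kappa$. For (3), the two clauses say that $h$ is an isomorphism from $(X,\in,B)$ onto $(s,\in,j(B)\cap s)$. Since $X$ is transitive and $s$ is transitive in $\cM$, this forces $s=X$ and $h=\mathrm{id}$.\eop

Given $\ft$, let $\mu=|A|+|I|+\aleph_0$ and $\theta=\beth_{\mu^+}$, and put
$$\ft^{wf}=\ft\oplus[\theta;\{\theta\}].$$
The added summand is a well-order that does not shrink in the fragments. It will do the work of $Q^{WF}$.

\begin{theorem}\label{main-thm}
For every template $\ft$, the following are equivalent:
\begin{enumerate}
\item[(1)] $\bL_{\omega,\omega}$ is $\ft$-compact.
\item[(2)] There is a $\ft$-extender.
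\item[(3)] Some embedding realizes $\ft$.
\end{enumerate}
The following are also equivalent:
\begin{enumerate}
\item[$(1')$] $\bL_{\omega,\omega}(Q^{WF})$ is $\ft$-compact.
\item[$(2')$] There is a well-founded $\ft$-extender.
\item[$(3')$] Some well-founded embedding realizes $\ft$.
\item[$(4')$] $\bL_{\omega,\omega}$ is $\ft^{wf}$-compact.
\end{enumerate}
Moreover, if every embedding realizing $\ft$ has critical point $\kappa$, then $\bL_{\omega,\omega}$ can be replaced by $\bL_{\kappa,\omega}$ in any of these items.
\end{theorem}

\pf $(3)\to(1)$ and $(3')\to(1')$: Let $j:V\to\cM$ realize $\ft$ through $s$ and $h$. Let $T$ and $\Gamma$ be uniform, and for each $t\in I$ let $N_t$ be a model of $T_t$ omitting $\Gamma_t$. Put $N^*=j(\seq{N_t\mid t\in I})(s)$.

Define a structure $N$ with the same elements as $N^*$. Interpret each symbol $P\in\tau$ as $N^*$ interprets $j(P)$, and interpret $d_a$ as $N^*$ interprets the constant with index $h(a)$. By induction on $\tau$-formulas $\phi$,
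$$N\vDash\phi(\bar m)\iff\cM\vDash\text{``}N^*\vDash j(\phi)(\bar m)\text{''}.$$
If $\cM$ is well-founded, the induction passes through $Q^{WF}$ by absoluteness. If $\crit j=\kappa$, it passes through the conjunction of a set $\Phi$ of fewer than $\kappa$ formulas, because $j(\Phi)=j''\Phi$. This last observation gives the ``moreover'' once the equivalences are proved.

Clearly $N\vDash T_\emptyset$. If $(R,\phi)$ is a pair of $T$ and $\bar a\in R$, then $h(\bar a)\in j(R)\cap s^n$, so $N\vDash\phi(d_{\bar a})$. Thus $N\vDash T$.

Now let $(S,\psi,\phi)$ be a triple of $\Gamma$ and suppose that $N\vDash\psi(m)$. In $\cM$, form
$$Y=\{b\in s\mid N^*\vDash\neg j(\phi)(m,d_b)\}.$$
By elementarity, $N^*$ omits the $s$-fragment of the type attached to each $Z\in j(S)$. So $Y$ meets $Z\cap s$ for every $Z\in j(S)$. By clause (b), each $Z\in S$ has an element $a$ with $h(a)\in Y$, which means that $N\vDash\neg\phi(m,d_a)$. Thus $N$ omits $\Gamma$.

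\medskip
$(1)\to(2)$ and $(1')\to(2')$: Let $H=H_\chi$, where $\chi$ is regular and $\ft,\cP(A),\mu^+\in H$. Use the language with $\in$, a constant $c_x$ for each $x\in H$, and one more constant $e$. The uniform theory $T^\ft$ consists of the elementary diagram of $H$ and the sentences
$$e\in c_I,\qquad d_a\in e\quad(a\in A),\qquad\seq{d_{\bar a}}\in c_R\quad(\bar a\in R\in\sR).$$
The uniform set $\Gamma^\ft$ has, for $Z\in S\in\sS$, the type
$$\{\forall z\in c_S\,(x\cap z\cap e\neq\emptyset)\}\cup\{d_a\notin x\mid a\in Z\}.$$
For $s\in I$, expand $H$ by $e=s$ and $d_a=a$. This is a model of $T^\ft_s$ omitting $\Gamma^\ft_s$, and it satisfies $Q^{WF}xy\,(x\in y)$. So both implications follow from the next claim.

\medskip
{\bf Claim:} If $T^\ft$ has a model $N$ omitting $\Gamma^\ft$, then there is a $\ft$-extender. If the members of $c_{\mu^+}$ in $N$ are well-ordered, then there is a well-founded one.

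\medskip
We take supports to be nonempty tuples without repetitions. Let $\Omega_n=\{(s,\bar b)\mid s\in I,\ \bar b\in s^n\}$. A function $F:\Omega\to H$ with support $\bar a\in A^n$ has the form $F(s,f)=F_{\bar a}(s,f(\bar a))$ for a unique $F_{\bar a}:\Omega_n\to H$, and $F_{\bar a}\in H$. Since $N\vDash(e,d_{\bar a})\in c_{\Omega_n}$, we can let $F^N$ be the value of $c_{F_{\bar a}}$ at $(e,d_{\bar a})$ in $N$. Enlarging or reordering the support composes $F_{\bar a}$ with a projection, so $F^N$ does not depend on the support.

Put a finitely supported set $X$ in $U$ iff $F^N=1$ for its characteristic function $F$. Passing to a common support and using the elementary diagram, we see that $U$ is an ultrafilter and that, for every formula $\rho$,
\begin{equation}\label{los}\tag{$*$}
N\vDash\rho(F_1^N,\dots,F_k^N)\iff\{w\in\Omega\mid H\vDash\rho(F_1(w),\dots,F_k(w))\}\in U.
\end{equation}
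The functions sending $(s,f)$ to $s$, to $f(a)$ and to a fixed $x$ give the elements $e$, $d_a$ and $c_x$. So, by (\ref{los}), the sentences $\seq{d_{\bar a}}\in c_R$ make $U$ fine.

Let $S$ and $F$ be as in the hypothesis of normality, and let $Z\in S$. By (\ref{los}), $F^N$ satisfies the first formula of the type attached to $Z$. That type is omitted, so $N\vDash d_a\in F^N$ for some $a\in Z$. By (\ref{los}) again, $f(a)\in F(s,f)$ almost everywhere. Thus $U$ is normal.

Suppose that $X_0\supset X_1\supset\cdots$ are in $U$ and have empty intersection. Choose supports $\bar a_n$ for the $X_n$, each an initial segment of the next. Order
$$W=\{(n,s,f(\bar a_n))\mid n<\omega,\ (s,f)\in X_n\}$$
as a tree, where $(n',s,\bar b')$ extends $(n,s,\bar b)$ iff $n<n'$ and $\bar b$ is an initial segment of $\bar b'$. An infinite branch gives a set $s$ and a partial function from $A$ to $s$, and any total extension of this function gives a point of $\bigcap_nX_n$. So there is no infinite branch. As $|W|\leq\mu$, there is a rank function $r:W\to\mu^+$.

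Let $F_n(s,f)=r(n,s,f(\bar a_n))$ on $X_n$, and let $F_n=0$ elsewhere. Then $F_{n+1}<F_n$ on $X_{n+1}$. By (\ref{los}), the elements $F_n^N$ form a descending sequence in $c_{\mu^+}$. This proves the claim.

\medskip
$(2)\to(3)$ and $(2')\to(3')$: Let $\cM$ consist of the finitely supported functions $\Omega\to V$ modulo $U$. \L o\'s' Theorem holds, since witnesses to an existential formula can be chosen with the same support as its parameters. So the constant functions give an embedding $j:V\to\cM$. The class of $(s,f)\mapsto s$ is an element of $j(I)$. Let $h(a)$ be the class of $(s,f)\mapsto f(a)$. Fineness gives clause (a) of Definition \ref{realize-def}. Normality, applied to a function representing $Y\cap j(A)$, gives clause (b).

If $U$ is well-founded, then so is $\cM$. Otherwise the countably many sets in $U$ that witness a descending sequence would have a common point, and evaluating there would give a descending sequence in $V$.

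\medskip
$(2')\to(4')$: Let $j$ be the well-founded embedding just built. A finitely supported function takes at most $\mu$ values, so one with values in $\theta$ is bounded. For $\xi<\theta$, there are at most $\mu\cdot|\xi|^\mu<\theta$ finitely supported functions into $\xi$. Hence $j(\theta)=\theta$. By Lemma \ref{basic-lem}, $j$ realizes $\ft^{wf}$. Now apply $(3)\to(1)$ to $\ft^{wf}$.

\medskip
$(4')\to(2')$: By $(1)\to(3)$ for $\ft^{wf}$, some $j:V\to\cM$ realizes $\ft$, say through $s$ and $h$, and has $j(\theta)=\theta$ in its well-founded part. Expand $j(H)$ by $c_x=j(x)$, $e=s$ and $d_a=h(a)$. This is a model of $T^\ft$ omitting $\Gamma^\ft$, and $j(\mu^+)\leq j(\theta)$ is well-ordered. The claim applies.\eop

The templates $\fb(\lambda,I)$ lead back to Fact \ref{boney-fact}, now with first-order logic. For supercompactness this is due to Hayut and Magidor \cite{HM}.

\begin{cor}\label{fo-cor}
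The conditions of Fact \ref{boney-fact} hold iff $\bL_{\omega,\omega}$ is $I$-$\kappa$-compact for type omission.
\end{cor}

\pf One direction is trivial. For the other, let $F(\{\alpha,\beta\})=\bigcup(\{\alpha,\beta\}\cap\kappa)$, and let $I'$ be the set of infinite $s\in I$ closed under $F$. By robustness, $s\cap\kappa\in\kappa$ for $s\in I'$. The $\fb(\lambda,I')$-uniform theories and types have the form in Boney's definition, with $\phi_\alpha(x)=\psi(x)\wedge\phi(x,d_\alpha)$. So $\bL_{\omega,\omega}$ is $\fb(\lambda,I')$-compact, and some embedding has $j''\lambda\in j(I')$. Then $j''\kappa\in j(\kappa)$, so $\crit j=\kappa$. The ultrafilter $\{X\subset I\mid j''\lambda\in j(X)\}$ is as in Fact \ref{boney-fact}.(2).\eop

\section{Strong cardinals and beyond}\label{app-sec}

Suppose that every embedding realizing $\ft$ has critical point $\kappa$. We say that $\ft$ \emph{characterizes} a statement iff the statement is equivalent to the existence of a well-founded embedding realizing $\ft$. By Theorem \ref{main-thm}, the statement is then equivalent to the $\ft$-compactness of $\bL_{\kappa,\omega}(Q^{WF})$, and also to the $\ft^{wf}$-compactness of $\bL_{\omega,\omega}$.

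For almost hugeness we need one more template, $\fh(\kappa,\lambda)$. Its underlying set is $A=\lambda\sqcup{}^{<\lambda}\lambda$, its only family is $\{\lambda\}$, and its only index is $\kappa\sqcup{}^{<\kappa}\lambda$. Its relations are $A$, the set $\lambda$, the order of $\lambda$, and
$$R_\beta=\{(g,\xi)\in{}^{<\lambda}\lambda\times\lambda\mid g(\xi)=\beta\}\qquad(\beta<\lambda).$$

\begin{theorem}\label{list-thm}
Let $\kappa\leq\lambda$ and $J=\{V_\beta\mid\beta<\kappa\}$.
\begin{enumerate}
\item $[V_\lambda;J]_\kappa$ characterizes ``$\kappa$ is $\lambda$-strong.''
\item $[V_\lambda,B\cap V_\lambda;J]_\kappa$ characterizes ``$\kappa$ is $\lambda$-strong for $B$.''
\item $[V_\lambda;\{V_\kappa\}]_\kappa$ characterizes ``$\kappa$ is superstrong with target $\lambda$.''
\item $[V_\lambda;\{V_\lambda\}]_\kappa$ characterizes $I2(\kappa,\lambda)$.
\item For regular $\lambda$, $\fh(\kappa,\lambda)_\kappa$ characterizes ``$\kappa$ is almost huge with target $\lambda$.''
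\end{enumerate}
\end{theorem}

\pf Items (1)--(4) follow from Lemma \ref{basic-lem}. Indeed, $V_\lambda\in j(J)$ iff $V_\lambda\subset\cM$ and $\lambda<j(\kappa)$; and $V_\lambda=j(V_\gamma)$ iff $V_\lambda\subset\cM$ and $j(\gamma)=\lambda$.

For (5), an almost huge embedding with target $\lambda$ realizes the template through $h(\xi)=\xi$ and $h(g)=j\circ g$.

Conversely, let the well-founded $j:V\to\cM$ realize it. Then $h\rest\lambda$ is an order-preserving map onto $j(\kappa)$, so $j(\kappa)=\lambda$ and $h\rest\lambda$ is the identity. By the relations $R_\beta$, the function $h(\mathrm{id}_\alpha)$ extends $j\rest\alpha$ for $0<\alpha<\lambda$. Hence $j\rest\alpha\in\cM$ for all $\alpha<\lambda$.

Let $\cN$ be the class of all $j(F)(j\rest\alpha)$, where $\alpha<\lambda$ and $F$ is a function. For $\alpha\leq\alpha'$ we have $j\rest\alpha=(j\rest\alpha')\cap j(\alpha\times\alpha)$. So an element represented using $\alpha$ is also represented using $\alpha'$, and $\cN\prec\cM$ by the Tarski--Vaught test. The class $\cN$ contains the range of $j$ and all ordinals $\leq\lambda$.

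Given $\nu<\lambda$ elements of $\cN$, regularity lets us write them as $j(F_\xi)(e)$ for $\xi<\nu$, with a single $e=j\rest\alpha$ and $\alpha\geq\nu$. Their sequence is
$$\seq{\,j(\vec F)_{e(\xi)}(e)\mid\xi<\nu\,},$$
which is definable in $\cM$ from $j(\vec F)$, $e$ and $\nu$. So it lies in $\cN$. Composing $j$ with the collapse of $\cN$ gives an almost huge embedding with target $\lambda$.\eop

Item (2) also gives a characterization of Woodin cardinals through their usual definition. Item (1) answers \cite[Question 5.5]{Bon}, and we now restate it without templates.

Take constants $d_a$ for $a\in V_\lambda$, and consider formulas that mention only finitely many of them. Call a theory \emph{symmetric} iff, whenever it contains $\phi(d_{\bar a})$, it also contains $\phi(d_{\bar b})$ for every $\bar b$ with the same quantifier-free type as $\bar a$ in $(V_\lambda,\in)$. Here all of the constants $d_a$ that occur are displayed. For a theory or type $\Sigma$, let $\Sigma\rest\beta$ be the part that mentions $d_a$ only for $a\in V_\beta$.

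\begin{cor}\label{question-cor}
The following are equivalent for $\kappa\leq\lambda$.
\begin{enumerate}
\item $\kappa$ is $\lambda$-strong.
\item In $\bL_{\kappa,\omega}(Q^{WF})$, let $\seq{T^\alpha\mid\alpha<\kappa}$ be an increasing sequence of symmetric theories and let $p=\{\psi(x)\}\cup\{\phi(x,d_a)\mid a\in V_\lambda\}$. If $T^\alpha\rest\beta$ has a model omitting $p\rest\beta$ for all $\alpha,\beta<\kappa$, then $\bigcup_{\alpha<\kappa}T^\alpha$ has a model omitting $p$.
\end{enumerate}
\end{cor}

\pf Let $\fu=[V_\lambda;J]$ and $\ft=\fu_\kappa$, with $J$ as above.

Assume (1). Add nullary relation symbols $P_\xi$ for $\xi<\kappa$. Form the $\ft$-uniform theory with the pairs $(\{\xi\},P_\xi)$ and the sentences $P_\xi\to\sigma$ for $\sigma\in T^\xi$. The latter sentences are uniform by symmetry. A model of $T^\alpha\rest\beta$ satisfies the fragment at $\alpha\sqcup V_\beta$ if we make $P_\xi$ true exactly for $\xi<\alpha$. Theorem \ref{list-thm}.(1) now gives (2).

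Assume (2). Use the notation of the proof of Theorem \ref{main-thm}, with $H$ large enough for both $\fu$ and $\ft$. Let $T^\alpha$ consist of $T^\fu$, the $\bL_{\kappa,\omega}(Q^{WF})$-diagram of $H$, and the sentences $c_\xi\in c\in c_\kappa$ for $\xi<\alpha$, where $c$ is a new constant. Let $p$ be the one type in $\Gamma^\fu$. Then $H$, with $c=\alpha$, $e=V_\beta$ and $d_a=a$, is a model of $T^\alpha\rest\beta$ omitting $p\rest\beta$.

So there is a transitive model $N$ of all the $T^\alpha$ that omits $p$. The map $k(x)=c_x^N$ fixes each ordinal below $\kappa$ because it is $\bL_{\kappa,\omega}$-elementary, and $c$ shows that it moves $\kappa$. As in Lemma \ref{basic-lem}.(3), $e^N=V_\lambda\in k(J)$. Reinterpret $e$ as $\kappa\sqcup V_\lambda$, and interpret $d_a$ as $a$ for each $a\in\kappa\sqcup V_\lambda$. This makes $N$ a well-founded model of $T^\ft$ omitting $\Gamma^\ft$. The claim in the proof of Theorem \ref{main-thm} gives a well-founded $\ft$-extender, and (1) follows.\eop

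Full strongness can be characterized with Benda's own index set and without mentioning the cumulative hierarchy. The amount of symmetry alone then decides which large cardinal appears.

For an ordinal $\lambda>\kappa$ and a set $\sB$ of relations on $\lambda$, let $\fo(\lambda,\sB)$ have underlying set $\lambda$, the single family $\{\lambda\}$, and index set $\{s\in\cP_\kappa\lambda\mid s\cap\kappa\in\kappa\}$. Its relations are those that are quantifier-free definable in $(\lambda,<,B)_{B\in\sB}$ from parameters $\leq\kappa$.

\begin{theorem}\label{three-thm}
Let $\cL=\bL_{\kappa,\omega}(Q^{WF})$.
\begin{enumerate}
\item $\kappa$ is measurable iff $\cL$ is $\fo(\lambda,\emptyset)$-compact for all $\lambda>\kappa$.
\item $\kappa$ is strong iff $\cL$ is $\fo(\lambda,\{B\})$-compact for all $\lambda>\kappa$ and all $B\subset\lambda$.
\item $\kappa$ is supercompact iff $\cL$ is $\fo(\lambda,\sB)$-compact for all $\lambda>\kappa$ and all countable $\sB$.
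\end{enumerate}
\end{theorem}

\pf A realization is an isomorphism $h$ from $(\lambda,<,B)_{B\in\sB}$ onto $(s,<,j(B))_{B\in\sB}$ that agrees with $j$ on $\kappa+1$, where $s\in j(I)$. It gives $j''\kappa=s\cap j(\kappa)\in j(\kappa)$, so $\crit j=\kappa$. It also gives $\lambda=\otp(s)<j(\kappa)$. From now on $j$ is well-founded.

For (2), we show that $j$ realizes $\fo(\lambda,\{B\})$ iff $\crit j=\kappa$, $\lambda<j(\kappa)$ and $B\in\cM$. If $j$ realizes it, then $B=\{\otp(s\cap\xi)\mid\xi\in s\cap j(B)\}\in\cM$.

Conversely, define $h$ by recursion inside $\cM$. Let $h(\xi)=\xi$ for $\xi<\kappa$ and $h(\kappa)=j(\kappa)$. For $\kappa<\xi<\lambda$, let $h(\xi)$ be the least ordinal above all earlier values such that $h(\xi)\in j(B)\iff\xi\in B$. By induction, $j(\xi)$ is always a candidate, so $h(\xi)$ exists and is at most $j(\xi)$. Then $s=h''\lambda$ is in $j(I)$, as required. Since every $V_\gamma$ is coded by a set of ordinals, (2) follows.

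Item (1) is the case $B=\emptyset$, because iterating a measure on $\kappa$ makes $j(\kappa)$ as large as we like.

For (3), a $\lambda$-supercompactness embedding realizes the template through $h=j\rest\lambda$. Conversely, let $\gamma>\kappa$ and $\lambda=|V_\gamma|$. Take a bijection $\pi:\lambda\to V_\gamma$ that is the identity on $\kappa+1$. Let $\sB$ consist of the preimages under $\pi$ of the relations definable without parameters in $V_\gamma$. Given a realization,
$$e=j(\pi)\circ h\circ\pi^{-1}:V_\gamma\to j(V_\gamma)$$
is elementary, with critical point $\kappa$ and $e(\kappa)=j(\kappa)>\gamma$. It is the inverse of the collapse of $j(\pi)''s$, so $e$ and $V_\gamma$ are in $\cM$. By the elementarity of $j$, there are $\bar\gamma<\kappa$ and an elementary map $V_{\bar\gamma}\to V_\gamma$ that sends its critical point to $\kappa$. The existence of such maps for all $\gamma>\kappa$ is Magidor's characterization of supercompactness \cite[Theorem 22.10]{Kan}.\eop

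Boney treats extendible cardinals with second-order logic. They too can be handled in first-order logic; compare their characterization by normal measures in Bagaria and Goldberg \cite{BG}.

\begin{prop}
$\kappa$ is extendible iff for every $\alpha>\kappa$ there is $\beta\geq\alpha$ such that $\bL_{\omega,\omega}$ is $[V_\beta;\{V_\alpha\}]_\kappa$-compact.
\end{prop}

\pf By \cite[Proposition 23.15]{Kan}, $\kappa$ is extendible iff for each $\alpha>\kappa$ there is an elementary map from $V_\alpha$ to some $V_\beta$ with critical point $\kappa$. The template is realized iff $\crit j=\kappa$ and $j(V_\alpha)=V_\beta$. Such a $j$ restricts to a map of the required kind. Conversely, we get such a $j$ by applying Fact \ref{lift-fact} to a map with domain $V_{\alpha+\omega}$.\eop

\subsection{Rank-into-rank}\label{rir-sec}

Fix a limit ordinal $\lambda>\kappa$. In the template $[V_\lambda;\{V_\lambda\}]_\kappa$, the types indexed by $V_\lambda$ do not shrink. Some restriction on the theories is then unavoidable.

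\begin{remark}\label{false-rem}
The sufficient condition in \cite[Theorem 4.16]{Bon} asks, for first-order languages of size $\lambda$, that the union of a chain $\seq{T_\alpha\mid\alpha<\kappa}$ have a model omitting $p$ whenever each $T_\alpha$ does. Its consistency is raised as a question in \cite{Osi}. For $\kappa\leq\lambda$ it is false as stated: take $T_\alpha=\{c\neq c_\xi\mid\xi<\alpha\}$ and $p=\{x\neq c_\xi\mid\xi<\kappa\}$.
\end{remark}

We will see that the uniform version is exactly $I3$. To go higher, we omit types given by the branches of a tree of formulas.

For $X\subset V_\lambda$, let
$$Z_X=\{(\alpha,X\cap V_\alpha)\mid\alpha<\lambda\}\subset V_\lambda.$$
Note that $Z_{X'}\subset Z_X$ only if $X'=X$. For $\sB\subset\cP(V_{\lambda+1})$, let $\fr(\sB)$ be the template $[V_\lambda;\{V_\lambda\}]_\kappa$ with the additional families $\{Z_X\mid X\in B\}$ for $B\in\sB$.

An elementary $k:V_\lambda\to V_\lambda$ acts on $V_{\lambda+1}$ by $k^+(X)=\bigcup_{\alpha<\lambda}k(X\cap V_\alpha)$. Say that $k$ \emph{reflects} $B\subset V_{\lambda+1}$ iff $k^+(X)\in B$ implies $X\in B$. Finally, put
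$$B^*=\{W\subset V_\lambda\mid\{a\}\times Z_X\subset W\text{ for some }a\in V_\lambda\text{ and }X\in B\}.$$

\begin{lemma}\label{reflect-lem}
Suppose that $\sB$ is closed under $B\mapsto B^*$. Then $\bL_{\omega,\omega}$ is $\fr(\sB)$-compact iff some elementary $k:V_\lambda\to V_\lambda$ with critical point $\kappa$ reflects every $B\in\sB$.
\end{lemma}

\pf Use Lemma \ref{basic-lem}, and apply clause (b) of Definition \ref{realize-def} to complements. This shows that $j:V\to\cM$ realizes $\fr(\sB)$ iff $\crit j=\kappa$, $j(V_\lambda)=V_\lambda$, and the following holds for all $B\in\sB$ and all $Y\subset V_\lambda$ in $\cM$:
\begin{equation}\label{branch}\tag{$**$}
\text{if $Z_X\subset Y$ for some $X\in B$, then $Z_X\subset Y$ for some $X\in j(B)$.}
\end{equation}
Whenever $j(V_\lambda)=V_\lambda$, the map $k=j\rest V_\lambda$ is elementary and $j(X)=k^+(X)$ for all $X\subset V_\lambda$.

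Suppose that $j$ realizes $\fr(\sB)$ and that $j(X)\in B\in\sB$. Applying (\ref{branch}) to $Y=Z_{j(X)}$ gives $j(X)\in j(B)$, so $X\in B$. Thus $j\rest V_\lambda$ reflects $B$.

Conversely, let $k$ reflect every member of $\sB$, and extend it to $j:V\to\cM$ by Fact \ref{lift-fact}. Since $\lambda$ has cofinality $\omega$, we have $j(V_\lambda)=\bigcup_{\alpha<\lambda}k(V_\alpha)=V_\lambda$.

To prove (\ref{branch}), write $Y=j(f)(a)$ with $f:V_\xi\to\cP(V_\lambda)$ and $a\in k(V_\xi)$. Suppose that no $X\in j(B)$ has $Z_X\subset Y$. Redefine $f(x)$ to be empty whenever it contains some $Z_X$ with $X\in B$. By our supposition, this does not change $j(f)(a)$. Now
$$W=\bigcup_{x\in V_\xi}\{x\}\times f(x)$$
is not in $B^*$. Since $k$ reflects $B^*$, the set $j(W)=k^+(W)$ is not in $B^*$ either. But $\{a\}\times Y\subset j(W)$. So no $X\in B$ has $Z_X\subset Y$.

In both directions, Theorem \ref{main-thm} finishes the proof.\eop

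For $n\geq1$, let $\sB_n$ be the family of sets $\{X\subset V_\lambda\mid(V_\lambda,\in,X)\vDash\sigma\}$, where $\sigma$ is a $\Sigma^1_n$ sentence. As in Laver \cite{Lav}, $k$ is \emph{$\Sigma^1_n$-elementary} iff each $\Sigma^1_n$ formula holds in $V_\lambda$ of $X_1,\dots,X_m$ exactly when it holds of $k^+(X_1),\dots,k^+(X_m)$.

For $I0$, write $L^*$ for $L(V_{\lambda+1})$ and $L^*_\gamma$ for $L_\gamma(V_{\lambda+1})$. Let $K$ be the class of strong limit cardinals of cofinality greater than $|V_{\lambda+1}|$. Let $\sB_\infty$ be the family of subsets of $V_{\lambda+1}$ that are definable over some $L^*_\gamma$, with $\gamma\in K$, from parameters in $\{\lambda\}\cup(K\cap\gamma)$.

\begin{theorem}\label{rir-thm}
Let $\lambda>\kappa$ be a limit ordinal, and let $\cL$ be $\bL_{\omega,\omega}$ or $\bL_{\kappa,\omega}$.
\begin{enumerate}
\item $I3(\kappa,\lambda)$ holds iff $\cL$ is $\fr(\emptyset)$-compact.
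\item $I2(\kappa,\lambda)$ holds iff $\cL(Q^{WF})$ is $\fr(\emptyset)$-compact iff $\cL$ is $\fr(\emptyset)^{wf}$-compact.
\item For $n\geq1$, there is a $\Sigma^1_n$-elementary $k:V_\lambda\to V_\lambda$ with critical point $\kappa$ iff $\cL$ is $\fr(\sB_n)$-compact.
\item $I1(\kappa,\lambda)$ holds iff $\cL$ is $\fr(\bigcup_{1\leq n<\omega}\sB_n)$-compact.
\item $I0(\kappa,\lambda)$ holds iff $\cL$ is $\fr(\sB_\infty)$-compact.
\end{enumerate}
\end{theorem}

\pf By Theorem \ref{main-thm}, the choice of $\cL$ does not matter. Item (2) is Theorem \ref{list-thm}.(4). The families in the other items are closed under $B\mapsto B^*$, so Lemma \ref{reflect-lem} applies to them. This gives (1) at once. Below, a finite tuple of subsets of $V_\lambda$ is coded as $\bigcup_i\{i\}\times X_i$, and this coding commutes with $k^+$.

For (3), a $\Sigma^1_n$-elementary $k$ reflects every set in $\sB_n$. Conversely, if $k$ reflects these sets, then it reflects both the $\Pi^1_{n-1}$ sets and their complements. So $k^+$ preserves $\Pi^1_{n-1}$ formulas. Applying $k^+$ to a witness shows that it also preserves $\Sigma^1_n$ formulas, so $k$ is $\Sigma^1_n$-elementary.

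Item (4) follows in the same way. The elementary self-embeddings of $V_{\lambda+1}$ are exactly the maps $k^+$ with $k$ being $\Sigma^1_n$-elementary for all $n$.

For (5), we show that $k$ extends to an $I0$ embedding iff it reflects every set in $\sB_\infty$. The hull arguments are the familiar ones for $I0$ (see \cite{Dim}) and for $0^\#$.

We use two standard properties of $L^*$. First, there is a surjection $\Phi:\mathrm{Ord}\times V_{\lambda+1}\to L^*$ definable from $\lambda$. For $\gamma\in K$, its restriction to $\gamma\times V_{\lambda+1}$ is onto $L^*_\gamma$ and is definable there. So a true existential statement has a witness definable from its parameters, $\lambda$, and some $X\in V_{\lambda+1}$, namely $\Phi(\xi,X)$ with $\xi$ least. Second, condensation holds: an elementary submodel of $L^*_\gamma$ that includes $V_{\lambda+1}\cup\{V_{\lambda+1}\}$ collapses to a level of $L^*$.

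Suppose that $i:L^*\to L^*$ is an $I0$ embedding extending $k$. By the first property, the class
$$\{i(F)(X)\mid X\in V_{\lambda+1},\ F\in L^*\text{ a function on }V_{\lambda+1}\}$$
passes the Tarski--Vaught test in $L^*$. It includes $V_{\lambda+1}$ and the range of $i$, and it collapses to $L^*$. After composing $i$ with the collapse, we may assume that every element of $L^*$ has the form $i(F)(X)$.

Let $\gamma\in K$. Every function from $V_{\lambda+1}$ to $\gamma$ is bounded. For $\xi<\gamma$, there are fewer than $\gamma$ pairs $(F,X)$ with $F:V_{\lambda+1}\to\xi$. Hence $i(\gamma)=\gamma$. It follows that $i(B)=B$ for every $B\in\sB_\infty$. Since $i\rest V_{\lambda+1}=k^+$, the map $k$ reflects $B$.

Conversely, suppose that $k$ reflects every set in $\sB_\infty$. For $\gamma\in K$, let $H_\gamma$ be the set of elements definable in $L^*_\gamma$ from parameters in $V_{\lambda+1}\cup(K\cap\gamma)$. By the first property, $H_\gamma\prec L^*_\gamma$.

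The family $\sB_\infty$ is closed under complements. So the map that is $k^+$ on $V_{\lambda+1}$ and the identity on $K\cap\gamma$ preserves all formulas in $L^*_\gamma$. It therefore extends uniquely to an elementary $i_\gamma:H_\gamma\to H_\gamma$. If $\gamma<\gamma'$ are in $K$, then a definition over $L^*_\gamma$ becomes a definition over $L^*_{\gamma'}$ with the extra parameters $\gamma$ and $\lambda$. So $H_\gamma\subset H_{\gamma'}$ and $i_\gamma\subset i_{\gamma'}$.

Let $i:H\to H$ be the union of these maps. A $\Sigma_1$ statement holds in $L^*$ iff it holds in $L^*_\gamma$ for all large $\gamma\in K$. Hence $H\prec_{\Sigma_1}L^*$ and $i$ is $\Sigma_1$-elementary.

For $\gamma\in K$, the set $H\cap L^*_\gamma$ is the union of the elementary submodels $H_{\gamma'}\cap L^*_\gamma$ of $L^*_\gamma$, for $\gamma'>\gamma$ in $K$. So it collapses to a level of $L^*$. As $H$ is a proper class, $H$ collapses to $L^*$, and the collapse is the identity on $V_{\lambda+1}$. Conjugating $i$ by the collapse gives a $\Sigma_1$-elementary map $L^*\to L^*$ that extends $k^+$. A $\Sigma_1$-elementary map between inner models is elementary \cite[Proposition 5.1]{Kan}, so this is an $I0$ embedding.\eop

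Corollary \ref{fo-cor} and its proof, together with Theorems \ref{list-thm} and \ref{rir-thm}, establish Theorem \ref{intro-thm}.

\section{Arbitrary embeddings and omitting types}\label{all-sec}

The condition $j''\lambda\in j(I)$ of Fact \ref{boney-fact} passes from $j$ to a derived ultrapower, so it cannot see the rest of an extender. Templates have no such limitation. The construction below is by brute force, and its purpose is only to determine the range of Theorem \ref{main-thm}.

\begin{theorem}\label{all-thm}
Let $\delta>\kappa$ be a limit ordinal, and let $\cE$ be any set of elementary embeddings of $V_{\delta+1}$ into transitive sets. There is a template $\ft$ such that a well-founded embedding $j$ realizes $\ft$ iff $\crit j=\kappa$ and $j\rest V_{\delta+1}\in\cE$. Consequently, such a $j$ exists iff $\bL_{\omega,\omega}$ is $\ft^{wf}$-compact.
\end{theorem}

\pf Let $X=V_\delta$. Choose $D\supset X$ with $|D\setminus X|\geq|k(X)|$ for all $k\in\cE$. Let $C$ be the set of pairs $(R,\bar a)$ with $R\subset X^n$ and $\bar a\in D^n$ for some $n\geq1$.

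If $k$ is an elementary embedding of $V_{\delta+1}$ into a transitive set and $g:D\to k(X)$ is onto, the \emph{diagram} of $(k,g)$ is
$$\{(R,\bar a)\in C\mid g(\bar a)\in k(R)\}.$$
The diagram determines $g$, by recursion on the membership relation, and therefore it determines $k$. No diagram is properly contained in another, since each contains exactly one of $(R,\bar a)$ and $(X^n\setminus R,\bar a)$. Call $\Delta\subset C$ \emph{bad} iff it is not contained in the diagram of any $(k,g)$ with $k\in\cE$. Thus the diagram of $(k,g)$ has no bad subset iff $k\in\cE$.

For $R\subset X^n$, let $G_R$ be the graph of the function $X^{n+1}\to X$ that sends $(\bar x,y)$ to $\emptyset$ if $\bar x\in R$ and to $y$ otherwise. Define a template $\fu$ as follows.
\begin{itemize}
\item Its underlying set is $A=D\sqcup(C\times D)$, and its only index is $X$.
\item Its relations are $A$, the singletons $\{x\}$ for $x\in X$, and the relations $G_R\cup\{(\bar a,b,(c,b))\}$ for $c=(R,\bar a)\in C$ and $b\in D$.
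\item Its families are $\{D\}$ and $\{X\cup(\Delta\times D)\}$ for each bad $\Delta$.
\end{itemize}

Let $j$ be well-founded with critical point $\kappa$, and consider a function $h:A\to j(X)$. Clause (a) of Definition \ref{realize-def} holds iff $h\rest X=j\rest X$ and, for all $c=(R,\bar a)$ and $b$,
$$h(c,b)=\begin{cases}\emptyset&\text{if }h(\bar a)\in j(R),\\ h(b)&\text{otherwise.}\end{cases}$$
Clause (b) for $\{D\}$ says that $g=h\rest D$ is onto $j(X)$.

Assume these conditions, and let $\Delta$ be bad. If $\Delta$ is contained in the diagram of $(j\rest V_{\delta+1},g)$, then $h$ maps $X\cup(\Delta\times D)$ into $j''X$, which misses $\kappa$. Otherwise $h$ maps this set onto $j(X)$. So the remaining instances of clause (b) say that the diagram has no bad subset, that is, that $j\rest V_{\delta+1}\in\cE$.

Finally, if $j\rest V_{\delta+1}\in\cE$, then the choice of $D$ provides a surjection $g:D\to j(X)$ extending $j\rest X$, and the displayed formula extends it to a suitable $h$. So $\ft=\fu_\kappa$ is as required.\eop

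For the cardinals of Theorem \ref{list-thm} and for $I3$, the proof of Theorem \ref{main-thm} omits at most three types. Our templates for $I1$ and $I0$ are less economical. They use $|V_{\lambda+1}|$ many types, grouped according to definability over $V_{\lambda+1}$ or $L(V_{\lambda+1})$. We do not know whether this can be avoided.

\begin{question}
Is there a natural template with finitely many one-element families for which compactness of $\bL_{\omega,\omega}$ is equivalent to $I1(\kappa,\lambda)$, or to $I0(\kappa,\lambda)$?
\end{question}

\begin{thebibliography}{BDGM24}

\bibitem[BG24]{BG} J. Bagaria and G. Goldberg, \emph{Reflecting measures}, Advances in Mathematics \textbf{443} (2024).

\bibitem[Ben78]{Ben} M. Benda, \emph{Compactness for omitting of types}, Annals of Mathematical Logic \textbf{14} (1978), 39--56.

\bibitem[Bon20]{Bon} W. Boney, \emph{Model theoretic characterizations of large cardinals}, Israel Journal of Mathematics \textbf{236} (2020), 133--181. arXiv:1708.07561.

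\bibitem[BDGM24]{BDGM} W. Boney, S. Dimopoulos, V. Gitman and M. Magidor, \emph{Model theoretic characterizations of large cardinals revisited}, Transactions of the American Mathematical Society \textbf{377} (2024). arXiv:2202.00549.

\bibitem[BO25]{BO} W. Boney and J. Osinski, \emph{Model-theoretic characterizations of large cardinals (Re)${}^2$visited}, arXiv:2505.15574.

\bibitem[Dim18]{Dim} V. Dimonte, \emph{I0 and rank-into-rank axioms}, Bollettino dell'Unione Matematica Italiana \textbf{11} (2018), 315--361.

\bibitem[HM22]{HM} Y. Hayut and M. Magidor, \emph{Subcompact cardinals, type omission, and ladder systems}, Journal of Symbolic Logic \textbf{87} (2022). arXiv:2003.02589.

\bibitem[HLM24]{HLM} P. Holy, P. L\"ucke and S. M\"uller, \emph{Outward compactness}, arXiv:2402.15788.

\bibitem[Kan03]{Kan} A. Kanamori, \emph{The Higher Infinite}, second edition, Springer, 2003.

\bibitem[Kei63]{Kei} H. J. Keisler, \emph{Limit ultrapowers}, Transactions of the American Mathematical Society \textbf{107} (1963), 382--408.

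\bibitem[Lav97]{Lav} R. Laver, \emph{Implications between strong large cardinal axioms}, Annals of Pure and Applied Logic \textbf{90} (1997), 79--90.

\bibitem[Osi26]{Osi} J. Osinski, \emph{Compactness beyond choice and HOD}, arXiv:2609.25291.

\end{thebibliography}

\end{document}
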